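\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The phase diagram of the complex CREM: A short proof]
{The phase diagram of the complex continuous random energy model:
A short proof}
\author{Claude}
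\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fels, Hartung and Klimovsky that,
in the weak correlation regime, the complex continuous random energy model
on a Galton-Watson tree has the limiting log-partition function of the
complex random energy model. The proof uses no fluctuation theory. One
fractional moment estimate gives the upper bound, and the lower bound comes
from the Kolmogorov-Rogozin inequality, applied once near the root and once
near the leaves. All complex temperatures and all correlations between the
real and imaginary parts of the energy are covered. The speed function only
has to satisfy $A(x)\le x$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The CREM on a Galton-Watson tree}

The continuous random energy model (CREM) of Bovier and Kurkova \cite{BK} is
a Gaussian field on a tree whose covariance is a function of the genealogy.
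As in \cite{FHK}, our tree is random. It starts from one particle. Each
particle lives for an exponential time of mean one and is then replaced by
$k\ge1$ children with probability $p_k$, where $\sum_k kp_k=2$ and
$\sum_k k^2p_k<\infty$. Let $N(s)$ be the set of particles alive at time $s$,
and let $n(s)=|N(s)|$. We use the classical facts \cite[Chapter~III]{AN} that
\begin{equation}\label{eq:GW}
\E\,n(s)=\e^s,\qquad \E\,n(s)^2<\infty,\qquad
\lim_{s\uparrow\infty}\e^{-s}n(s)\in(0,\infty)\quad\text{a.s.}
\end{equation}

Fix a time horizon $t>0$ and a non-decreasing \emph{speed function}
$A\colon[0,1]\to[0,1]$ with $A(0)=0$ and $A(1)=1$. Put
\[
a(s):=tA(s/t),\qquad 0\le s\le t.
\]
The CREM is obtained by letting the particles move as Brownian motions run
with the clock $a$, starting from the origin and independently along distinct
edges. For $u\in N(s)$ and $r\le s$, we write $x_u(r)$ for the position of
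the ancestor of $u$ at time $r$. Given the tree, $x_u(t)$ and $x_v(t)$ have
covariance $tA(d/t)$, where $d$ is the time at which the lines of descent of
$u$ and $v$ separate.

\subsection{Complex energies}

Let $x$ and $z$ be two CREMs on the same tree, independent given the tree.
For $\rho\in[-1,1]$, set $y:=\rho x+\sqrt{1-\rho^2}\,z$. The \emph{partition
function} at $\beta=\sigma+i\tau\in\C$ is
\begin{equation}\label{eq:Z}
\XX_{\beta,\rho}(t):=\sum_{u\in N(t)}\e^{\sigma x_u(t)+i\tau y_u(t)}.
\end{equation}
We denote by $\FF_s$ the $\sigma$-algebra generated by the tree and the
positions $(x,y)$ up to time $s$.

\head{Motivation and related literature.}
Interest in complex parameters goes back to the description of phase
transitions through zeros of the partition function \cite{LY}. For the random
energy model (REM), the three phases were found by Derrida \cite{D} and
established rigorously by Kabluchko and Klimovsky \cite{KK}. Hartung and
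Klimovsky \cite{HK15,HK18} obtained the same phases for branching Brownian
motion, $A(x)=x$. Fels, Hartung and Klimovsky \cite{FHK} treated the weak
correlation regime, $A(x)<x$ on $(0,1)$. In \cite{HK18,FHK}, the phase
diagram is derived from a separate limit theorem in each phase. In
\cite{FHK}, this involves barrier estimates, the extremal process of
\cite{BH}, and the asymptotics of all moments of a truncated partition
function.

Closest in method to the present note is the work of Derrida, Evans and Speer
\cite{DES} on regular trees with i.i.d.\ complex weights. It rests on
non-integer moments and self-averaging, and assumes that the modulus and the
phase of a weight are independent. Medina-Espinosa and Moreno Flores
\cite{MM} simplified that argument and removed the independence assumption,
except in a region which here corresponds to the part of $B_2$ (defined
below) with $1/\sqrt2<|\sigma|\le\sqrt2$. These results do not cover
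\eqref{eq:Z}, where the edge weights are time-inhomogeneous and are
deterministic wherever $A$ is flat.

\subsection{Main results}

The three phases are
\begin{gather*}
B_2:=\{2\sigma^2>1,\ |\sigma|+|\tau|>\sqrt2\},\qquad
B_3:=\{2\sigma^2<1,\ \sigma^2+\tau^2>1\},\\
B_1:=\C\setminus\overline{B_2\cup B_3}.
\end{gather*}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
$A(x)\le x$ for all $x\in[0,1]$.
\end{assumption}

\begin{theorem}[Phase diagram]\label{thm}
For every $\rho\in[-1,1]$ and every $\beta\in\C$,
\begin{equation}\label{eq:main}
\lim_{t\uparrow\infty}\frac1t\log|\XX_{\beta,\rho}(t)|=
\begin{cases}
1+\frac12(\sigma^2-\tau^2), & \beta\in\overline{B_1},\\
\sqrt2\,|\sigma|, & \beta\in\overline{B_2},\\
\frac12+\sigma^2, & \beta\in\overline{B_3},
\end{cases}
\end{equation}
in probability.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.2]{FHK}, where the logarithm is likewise to be
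read as that of the modulus. That theorem assumes binary branching,
$A(x)<x$ on $(0,1)$, and regularity of $A$ at $0$ and $1$.
Theorem~\ref{thm} also contains the phase diagram of \cite{HK18}. We do not
reprove the finer fluctuation results of these papers.
\end{remark}

To organize the proof, set
\[
f:=1+\frac{\sigma^2-\tau^2}{2},\qquad
h(q):=\frac1q+\frac{q\sigma^2}{2},\qquad
q_*:=\min\Big\{2,\frac{\sqrt2}{|\sigma|}\Big\},\qquad g:=h(q_*),
\]
with $q_*=2$ if $\sigma=0$. Then
\begin{equation}\label{eq:g}
\begin{aligned}
g&=\tfrac12+\sigma^2, & g-f&=\tfrac12(\sigma^2+\tau^2-1),
&&\text{if }2\sigma^2\le1,\\
g&=\sqrt2\,|\sigma|, & g-f&=\tfrac12\big(\tau^2-(\sqrt2-|\sigma|)^2\big),
&&\text{if }2\sigma^2\ge1.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:B1}
B_1=\{|\sigma|<\sqrt2,\ g<f\},\qquad\text{and}\qquad
f=g\ \text{ on }\partial B_1.
\end{equation}
So we have to show that the limit is $f$ in $B_1$ and $g$ everywhere else.
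The main task is to rule out cancellations in \eqref{eq:Z}, which is done by
the next two propositions.

\head{Phase $\boldsymbol{B_1}$.}
Here the partition function is not much smaller than its mean, whose modulus
is $\e^{tf}$.

\begin{proposition}\label{prop:B1}
If $\beta\in B_1$, then
$\displaystyle\lim_{\eps\downarrow0}\limsup_{t\uparrow\infty}
\P\big(|\XX_{\beta,\rho}(t)|\le\eps\,\e^{tf}\big)=0$.
\end{proposition}

\head{Phases $\boldsymbol{B_2}$ and $\boldsymbol{B_3}$.}
A single bound covers both phases and all phase boundaries.

\begin{proposition}\label{prop:B23}
If $\beta\ne0$ and $\eps>0$, then
$\displaystyle\lim_{t\uparrow\infty}
\P\big(|\XX_{\beta,\rho}(t)|\le\e^{t(g-\eps)}\big)=0$.
\end{proposition}

Both are proved in the same way. Cutting the tree at a fixed time writes
\eqref{eq:Z} as a sum of conditionally independent terms. If about $M$ of
these fluctuate on the scale $\delta$, then the sum is unlikely to be much
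smaller than $\delta\sqrt M$, whatever the phases of the terms. We cut at a
large constant time for Proposition~\ref{prop:B1}, and at time $t-1$ for
Proposition~\ref{prop:B23}.

\begin{remark}
The tools are classical. Lemma~\ref{lem:moment} adapts the $L^q$ estimate of
Biggins \cite{Big}, which uses the von Bahr-Esseen inequality \cite{vBE}.
Upper bounds by non-integer moments, the function $h$, and the idea of
upgrading a bound that holds with positive probability by means of many
independent subtrees appear in \cite{DES,MM}. There one also finds that $g$
is half the free energy of the squared moduli. Lemma~\ref{lem:KR} is a form
of the Kolmogorov-Rogozin inequality \cite{Kol,Rog}, and its proof is the
standard one, based on the antichain argument of Erd\H{o}s \cite{Erd}.
Lemma~\ref{lem:count} is the usual exponential tilting argument of large
deviation theory. Our contribution is the way Lemma~\ref{lem:KR} is applied
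at the two ends of the tree. We include proofs of all of these tools, so
that only \eqref{eq:GW} and Sperner's theorem are quoted.
\end{remark}

\head{Outline of the article.}
Section~\ref{sec:upper} contains the moment estimate and the upper bound, and
Section~\ref{sec:KR} the small ball estimate.
Propositions~\ref{prop:B1} and~\ref{prop:B23} are proved in
Sections~\ref{sec:B1} and~\ref{sec:B23}, and Section~\ref{sec:end} puts the
bounds together. Constants $c,C>0$ never depend on the times $r,s,t$. A prime
on a random variable denotes an independent copy. ``With high probability''
means with probability tending to one as $t\uparrow\infty$.

\section{Upper bound}\label{sec:upper}

Let $\varphi:=\frac12(\sigma^2-\tau^2)+i\rho\sigma\tau$. For
$0\le r\le s\le t$, $v\in N(s)$ and $u\in N(r)$, define
\begin{align*}
\omega_v(r,s)&:=\exp\big(\sigma[x_v(s)-x_v(r)]+i\tau[y_v(s)-y_v(r)]
-\varphi\,[a(s)-a(r)]\big),\\
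W_u(r,s)&:=\e^{-(s-r)}\sum_{v\in N(s),\,v\succeq u}\omega_v(r,s),
\end{align*}
where $v\succeq u$ means that $v$ is $u$ or a descendant of $u$. Given the
tree, $\omega_v(r,s)$ has mean one and, for real $q$,
\begin{equation}\label{eq:kappa}
\E|\omega_v(r,s)|^q=\e^{\kappa(q)[a(s)-a(r)]},\qquad
\kappa(q):=\frac{q^2\sigma^2}2-\frac{q(\sigma^2-\tau^2)}2 .
\end{equation}
Note that $\kappa(q)\ge0$ for $q\ge1$, and that
\begin{equation}\label{eq:identity}
\kappa(q)+1-q=q\,(h(q)-f).
\end{equation}
Given $\FF_r$, the variables $W_u(r,s)$, $u\in N(r)$, are i.i.d.\ with mean
one and a law that does not depend on $\FF_r$. We write $W(r,s)$ for a
variable with this law, and $W(0,s)$ for the one attached to the root. Then
$|\XX_{\beta,\rho}(t)|=\e^{tf}|W(0,t)|$, and for $r\le s\le\bar s\le t$,
\begin{equation}\label{eq:branch}
W_u(r,\bar s)=\e^{-(s-r)}\sum_{v\in N(s),\,v\succeq u}
\omega_v(r,s)\,W_v(s,\bar s).
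\end{equation}

\begin{lemma}\label{lem:moment}
For $q\in[1,2]$ and $0\le r\le t$,
\[
\|W(r,t)-1\|_q\le C\,\e^{\kappa(q)r/q}\sum_{0\le j<t-r}\e^{j(h(q)-f)} .
\]
\end{lemma}

\begin{proof}
For independent complex random variables $Y_k\in L^q$,
\begin{equation}\label{eq:vBE}
\E\Big|\sum_k(Y_k-\E Y_k)\Big|^q
\le\E\Big|\sum_k\pm(Y_k-Y_k')\Big|^q
\le\E\Big(\sum_k|Y_k-Y_k'|^2\Big)^{q/2}
\le2^q\sum_k\E|Y_k|^q,
\end{equation}
where the signs are independent and uniform. The first two steps use Jensen's
inequality, and the last one the subadditivity of $x\mapsto x^{q/2}$.

Write $\kappa=\kappa(q)$. Fix an integer $0\le j<t-r$, and put $s=r+j$ and
$\bar s=\min\{s+1,t\}$. Minkowski's inequality, applied given the tree,
yields
\[
\E|W(s,\bar s)|^q\le\E[n(1)^q]\,\e^{\kappa[a(\bar s)-a(s)]}.
\]
By \eqref{eq:branch}, the difference $W_u(r,\bar s)-W_u(r,s)$ is the sum of
the terms $\e^{-j}\omega_v(r,s)(W_v(s,\bar s)-1)$. Given $\FF_s$, these are
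independent and centered, and their expected number is $\e^j$. Hence
\eqref{eq:vBE} and \eqref{eq:kappa} give
\[
\E|W_u(r,\bar s)-W_u(r,s)|^q
\le C\,\e^{(1-q)j+\kappa[a(\bar s)-a(r)]}
\le C\,\e^{\kappa(r+1)}\,\e^{jq(h(q)-f)}.
\]
In the last step we used \eqref{eq:identity} and
$a(\bar s)\le\bar s\le r+j+1$, which is Assumption~\ref{ass}. Now take $q$-th
roots, sum over $j$, and recall that $W_u(r,r)=1$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $F:=f$ if $\beta\in B_1$, and $F:=g$ otherwise. For every $\eps>0$,
with high probability $|\XX_{\beta,\rho}(t)|\le\e^{t(F+\eps)}$.
\end{proposition}

\begin{proof}
If $|\sigma|<\sqrt2$, then $q_*\in(1,2]$, and $F=\max\{f,g\}$ by
\eqref{eq:B1}. Lemma~\ref{lem:moment} with $r=0$ gives
$\|\XX_{\beta,\rho}(t)\|_{q_*}\le C(t+1)\e^{tF}$. If $|\sigma|\ge\sqrt2$, then
$q_*\le1$ and $F=g$, so by subadditivity
\[
\E|\XX_{\beta,\rho}(t)|^{q_*}\le\E\sum_{u\in N(t)}\e^{q_*\sigma x_u(t)}
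=\e^{q_*tF}.
\]
In both cases Markov's inequality finishes the proof.
\end{proof}

\section{A small ball estimate}\label{sec:KR}

Sperner's theorem \cite{Sp} states that a family of subsets of an $m$-element
set, none of which contains another, has at most
$\binom{m}{\lfloor m/2\rfloor}$ members. This number is at most
$2^m/\sqrt{m+1}$.

\begin{lemma}\label{lem:KR}
Let $Y_1,\dots,Y_n$ be independent complex random variables, let
$0<\delta\le R$, and put $\Lambda:=\sum_k\P(|Y_k-Y_k'|\ge\delta)$. Then
\[
\P\Big(\Big|\sum_kY_k\Big|\le R\Big)\le\frac{8R}{\delta\sqrt\Lambda}.
\]
\end{lemma}

\begin{proof}
Let $D_k:=\operatorname{Re}(Y_k-Y_k')$, $I:=\{k:|D_k|\ge\delta/2\}$ and
$M:=|I|$. After multiplying all variables by $i$ if necessary, we have
$\E M\ge\Lambda/2$. Let $\chi_k\in\{0,1\}$ be independent fair coins. Then
$\operatorname{Re}\sum_kY_k$ has the same law as
\[
S:=\sum_k\operatorname{Re}Y_k'+\sum_k\chi_kD_k .
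\]
Condition on all $Y_k,Y_k'$ and on $(\chi_k)_{k\notin I}$. Then $S$ is a
constant plus $\sum_{k\in J}|D_k|$, where $J$ is a uniformly random subset of
$I$. If $J_1\subsetneq J_2$, the corresponding values of $S$ differ by at
least $\delta/2$. By Sperner's theorem, $S$ therefore lies in a given
half-open interval of length $\delta/2$ with conditional probability at most
$(M+1)^{-1/2}$. At most $5R/\delta$ such intervals are needed to cover
$[-R,R]$, so
\[
\P(|S|\le R)\le\frac{5R}{\delta}\Big(\E\frac1{M+1}\Big)^{1/2}.
\]
Finally, $M$ is a sum of independent indicators, and hence
\[
\E\frac1{M+1}=\int_0^1\E[x^M]\,\dd x\le\int_0^1\e^{-(1-x)\E M}\,\dd x
\le\frac2\Lambda .\qedhere
\]
\end{proof}

\section{Phase B1}\label{sec:B1}

Let $\beta\in B_1$ and $q:=q_*$. By \eqref{eq:B1}, we have $q\in(1,2]$ and
$h(q)<f$. By \eqref{eq:identity}, the second property says that
\[
\theta:=\frac{\kappa(q)}{q-1}<1 .
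\]
We first show that a subtree rooted at time $r$ fluctuates with probability
at least of order $\e^{-\theta r}$. This suffices, because there are about
$\e^r$ such subtrees. The fluctuations come from the branching, so no lower
bound on $A$ is needed.

\begin{lemma}\label{lem:spread}
For $r\ge0$ and $t\ge r+1$,
$\ \P\big(|W(r,t)-W'(r,t)|\ge\frac1{20}\big)\ge c\,\e^{-\theta r}$.
\end{lemma}

\begin{proof}
Let $D:=W(r,t)-W'(r,t)$, and let $\nu$ be the number of particles alive at
time $r+1$ in the subtree that defines $W(r,t)$. Then
$\E[D\mid\nu]=\nu/\e-1$. Since $\nu$ is an integer,
$\E|D|\ge3/\e-1>1/10$. On the other hand, $\|D\|_q\le C\e^{\kappa(q)r/q}$ by
Lemma~\ref{lem:moment}, as $h(q)<f$. By H\"older's inequality,
\[
\tfrac1{10}\le\E|D|\le\tfrac1{20}
+C\e^{\kappa(q)r/q}\,\P\big(|D|\ge\tfrac1{20}\big)^{(q-1)/q},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B1}]
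Fix $r>0$ and let $t\ge r+1$. By \eqref{eq:branch},
\[
W(0,t)=\sum_{u\in N(r)}w_u\,W_u(r,t),\qquad w_u:=\e^{-r}\omega_u(0,r).
\]
Apply Lemma~\ref{lem:KR} given $\FF_r$, with
$R=\delta:=\frac1{20}\min_u|w_u|$. Lemma~\ref{lem:spread} shows that
$\Lambda\ge c\,n(r)\e^{-\theta r}$, so
\[
\P\big(|W(0,t)|\le\delta\mid\FF_r\big)\le C\big(\e^{\theta r}/n(r)\big)^{1/2}.
\]
By \eqref{eq:kappa} and $\kappa(-1)\le\sigma^2$, we also have
\[
\P(\delta<\eps)\le20\,\eps\,\E\sum_{u\in N(r)}|w_u|^{-1}
\le20\,\eps\,\e^{(2+\sigma^2)r}.
\]
Therefore, for all $t\ge r+1$,
\[
\P\big(|W(0,t)|\le\eps\big)\le20\,\eps\,\e^{(2+\sigma^2)r}
+\E\min\Big\{1,\,C\big(\e^{\theta r}/n(r)\big)^{1/2}\Big\}.
\]
The right-hand side does not depend on $t$. Let $\eps\downarrow0$ and then
$r\uparrow\infty$. The last term tends to zero by \eqref{eq:GW} and dominated
convergence, because $\theta<1$.
\end{proof}

\section{Phases B2 and B3}\label{sec:B23}

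Let $t>1$, $s:=t-1$ and $b:=s-a(s)$. By Assumption~\ref{ass}, $b\ge0$. A
displacement during $(s,t]$ has variance $b+1$. We reserve one unit of this
variance to create fluctuations, and record the particle positions without it
in the $\FF_s$-measurable random measure
\[
\mu:=\sum_{u\in N(s)}\NN(x_u(s),b).
\]
Here $\NN(m,b)$ is the real Gaussian law with mean $m$ and variance $b$, and
is a point mass if $b=0$. Note that $\E\mu=\e^s\NN(0,s)$. The real case of
Proposition~\ref{prop:B1} shows that there are many high particles.

\begin{lemma}\label{lem:count}
Let $0<\alpha<\sqrt2$ and $\eta>0$. With high probability,
\[
\mu\big([(\alpha-\eta)s,\infty)\big)\ge\e^{(1-\alpha^2/2-2\eta)s}.
\]
\end{lemma}

\begin{proof}
Let $Z:=\XX_{\alpha,\rho}(t)>0$. Since $\alpha\in B_1$,
Proposition~\ref{prop:B1} gives $Z\ge t^{-1}\e^{(1+\alpha^2/2)t}$ with high
probability. By the conditional Markov inequality, $Z\le t\,\E[Z\mid\FF_s]$
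with probability at least $1-1/t$. So, with high probability,
\begin{equation}\label{eq:tilt}
\int\e^{\alpha x}\mu(\dd x)=\e^{-(1+\alpha^2/2)}\,\E[Z\mid\FF_s]
\ge t^{-2}\e^{(1+\alpha^2/2)s}.
\end{equation}
Completing the square and using the Gaussian tail bound, we get
\[
\E\int_{|x-\alpha s|>\eta s}\e^{\alpha x}\mu(\dd x)
\le2\,\e^{(1+\alpha^2/2-\eta^2/2)s}.
\]
By Markov's inequality, with high probability the window
$|x-\alpha s|\le\eta s$ thus carries at least half of the integral in
\eqref{eq:tilt}. On this window $\e^{\alpha x}\le\e^{\alpha(\alpha+\eta)s}$,
so its $\mu$-measure is at least
$\frac12t^{-2}\e^{(1-\alpha^2/2-\alpha\eta)s}$. As $\alpha<2$, the claim
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B23}]
Since $(x,y)$ and $(-x,-y)$ have the same law, we may assume $\sigma\ge0$.
Let $\xi:=\e^{\sigma G_1+i\tau G_2}$, where $(G_1,G_2)$ is a centered Gaussian
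vector with unit variances and correlation $\rho$. As $\beta\ne0$, the law of
$\xi$ has no atoms, so there is $c_0>0$ with $\P(|\xi-\xi'|<2c_0)\le\frac14$.
Since $\P(|\xi-\zeta|<c_0)^2\le\P(|\xi-\xi'|<2c_0)$, it follows that
\begin{equation}\label{eq:xi}
\P(|\xi-\zeta|\ge c_0)\ge\tfrac12\qquad\text{for all }\zeta\in\C .
\end{equation}
Fix $\alpha\in(0,\sqrt2)$ and $\eta>0$ with $2\eta<\frac12-\frac{\alpha^2}4$,
and put
\[
\delta:=c_0\,\e^{\sigma(\alpha-\eta)s},\qquad
R:=\delta\,\e^{(1/2-\alpha^2/4-2\eta)s}\ge\delta .
\]

We now work given $\FF_s$. The partition function is the sum of the
independent variables
\[
Y_u:=\sum_{v\in N(t),\,v\succeq u}\e^{\sigma x_v(t)+i\tau y_v(t)},
\qquad u\in N(s).
\]
With probability $\e^{-1}$, the particle $u$ is still alive at time $t$. Given
this event, $Y_u$ has a single term. Splitting its Gaussian increment into
independent parts of variances $b$ and $1$, we see that $Y_u$ is then
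distributed as $L\xi$, where $L$ is independent of $\xi$ and
$|L|=\e^{\sigma H}$ with $H\sim\NN(x_u(s),b)$. Given $L$ and $Y_u'$, we have
$|L\xi-Y_u'|\ge c_0|L|$ with probability at least $\frac12$, by
\eqref{eq:xi}. Moreover, $c_0|L|\ge\delta$ if $H\ge(\alpha-\eta)s$. Summing
over $u$, we obtain
\[
\Lambda:=\sum_{u\in N(s)}\P\big(|Y_u-Y_u'|\ge\delta\mid\FF_s\big)
\ge\frac1{2\e}\,\mu\big([(\alpha-\eta)s,\infty)\big).
\]
On the $\FF_s$-measurable event of Lemma~\ref{lem:count}, Lemma~\ref{lem:KR}
therefore gives
\[
\P\big(|\XX_{\beta,\rho}(t)|\le R\mid\FF_s\big)
\le\frac{8R}{\delta\sqrt\Lambda}\le C\e^{-\eta s}.
\]
Hence $|\XX_{\beta,\rho}(t)|>R$ with high probability. Finally,
\[
\lim_{t\uparrow\infty}\frac{\log R}{t}
=\sigma\alpha+\frac12-\frac{\alpha^2}4-(\sigma+2)\eta .
\]
At $\alpha=\min\{2\sigma,\sqrt2\}$ and $\eta=0$, the right-hand side equals
$g$, by \eqref{eq:g}. It thus exceeds $g-\eps$ for some admissible $\alpha$
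and $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm}]
By \eqref{eq:g} and \eqref{eq:B1}, the right-hand side of \eqref{eq:main} is
the number $F$ of Proposition~\ref{prop:upper}, which gives the upper bound.
The matching lower bound follows from Proposition~\ref{prop:B1} if
$\beta\in B_1$. If $\beta\notin B_1$, then $\beta\ne0$ and $F=g$, and it
follows from Proposition~\ref{prop:B23}.
\end{proof}

\end{document}
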